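# Distance-preserving contractions of trees by a single recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distance-preserving contraction merges vertices of an edge-weighted graph so that no distance $d$ drops below $d/\alpha-\beta$. In a weak contraction, pairs of merged vertices are exempt from this requirement. Bernstein, Däubel, Disser, Klimm, Mütze and Smolny showed that optimal contractions and weak contractions of a tree can be computed in time $O(n^3)$ and $O(n^5)$, respectively. We derive both results from one short recurrence, in which the two problems differ only in the initial values. Its direct evaluation takes time $O(n^2)$ and $O(n^4)$, and an optional refinement lowers the second bound to $O(n^3)$. We also give short proofs of the accompanying hardness results for cycles and for planar graphs of large girth, and we raise the inapproximability factor for additive contractions from $n^{1-\varepsilon}$ to $n^{2-\varepsilon}$.

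## 1. Introduction

Contracting edges makes a network smaller, but it also brings its vertices closer together. Bernstein et al. [1] asked how many edges can be saved in this way if every distance $d$ must remain at least $\varphi(d)=d/\alpha-\beta$, for given $\alpha\ge1$ and $\beta\ge0$. They called this problem CONTRACTION. In the variant WEAK CONTRACTION, a distance may also drop to zero, provided that the graph does not collapse to a single vertex.

The central result of [1] is that both problems can be solved in polynomial time on trees, for arbitrary edge lengths and arbitrary $\alpha$ and $\beta$. The purpose of this paper is to give a simpler proof of that result.

### 1.1. Our results

Table 1 lists the statements proved here. Theorem and lemma numbers from [1] refer to its arXiv version.

| Problem | Graphs | Result in [1] | This paper |
|---|---|---|---|
| CONTRACTION | trees | $O(n^3)$ [Th. 5] | $O(n^2)$ [Th. 1] |
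| WEAK CONTRACTION | trees | $O(n^5)$ [Th. 6] | $O(n^4)$ [Th. 1], $O(n^3)$ [Sec. 3.2] |
| both, $\alpha=1$ | cycles | NP-hard [Th. 7, 8] | NP-hard [Th. 2] |
| CONTRACTION, $\alpha=1$ | general | $n^{1-\varepsilon}$-inapx. [Th. 9] | $n^{2-\varepsilon}$-inapx. [Th. 3] |
| WEAK CONTRACTION, $(\alpha,\beta)=(2,0)$ | planar, large girth, unit lengths | NP-hard [Th. 11] | NP-hard [Th. 4] |

*Table 1. The results of [1] treated in this paper.*

**Algorithmic results.** Our main theorem is Theorem 1, which contains both tree theorems of [1]. Its proof needs one lemma and no outside results. A partial solution is summarized by three numbers. Two of them range over $O(n)$ values each and serve as a table index, and the third is minimized.

**Hardness results.** The other three theorems show that tractability ends soon after trees, and they are independent of Theorem 1. They use only the standard hardness of SUBSET SUM, CLIQUE and planar INDEPENDENT SET. We do not revisit the greedy algorithms, the asymptotic bounds or the two remaining inapproximability results of [1].

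### 1.2. Comparison with previous results

The only earlier proofs of these statements that we know are those in [1]. For trees, that paper develops two dynamic programs in seven lemmas. The program for weak contractions maintains Pareto fronts of two parameters, the *load* and the *weak load*, in four coupled four-dimensional arrays. It has separate recurrences for an exceptional point of each front, and it combines fronts by a two-phase sweep.

We keep three ideas from [1]: minimizing a load for each solution size, the weak load, and the fact that fully contracted paths from a root have at most $n$ different loads [1, Lemma 4.4]. The difference is in the state. The load and the weak load are maxima over nested vertex sets, whereas we take maxima over two complementary sets. One of these maxima is then always the depth of a vertex, so it can be enumerated and need not be optimized. This removes the fronts, their exceptional points and the sweep, and the same recurrence also solves CONTRACTION. Our running time analysis is the folklore count of vertex pairs for knapsack-type programs on trees.

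For cycles we borrow from [1] the use of a sorted sequence of lengths together with a complementary copy. We add long edges that fix all shortest paths in advance, which eliminates the distance estimates. The proof of Theorem 3 modifies the reduction from CLIQUE in [1] by replacing its special vertex with a complete graph. For planar graphs we reprove a special case of [1, Lemma 6.1] by the same star argument and observe that it describes induced matchings. This makes variable and clause gadgets unnecessary.

### 1.3. Further related work

Jain [4] studied the conditional inapproximability of additive weak contractions. Madani and Maheshwari [7] considered how to redistribute lengths in a path or tree when the contracted edges are prescribed.

The hardness of finding maximum induced matchings goes back to Stockmeyer and Vazirani [9], and it persists in restricted planar classes [2]. Attaching an edge to every vertex is a standard way of turning independent sets into induced matchings. A similar device appears in [1, Theorem 12], and related reductions for planar graphs of large girth appear in [6]. We claim no novelty for that step.

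### 1.4. Outline of this paper

Section 2 fixes the notation, and Section 3 proves the main theorem. Sections 4 and 5 contain the reductions for additive and multiplicative tolerance functions.

## 2. Preliminaries

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices and edge lengths $\ell\colon E\to\mathbb R_{>0}$. For $C\subseteq E$, the function $\ell_C$ is zero on $C$ and agrees with $\ell$ elsewhere. The set $C$ is an *$(\alpha,\beta)$-contraction* if all $x,y\in V$ satisfy

$$\operatorname{dist}_\ell(x,y)/\alpha-\operatorname{dist}_{\ell_C}(x,y)\le\beta. \tag{1}$$

It is a *weak $(\alpha,\beta)$-contraction* if $(V,C)$ is disconnected and (1) holds whenever $\operatorname{dist}_{\ell_C}(x,y)>0$.

The problem (WEAK) CONTRACTION asks for a (weak) contraction maximizing $\Phi(C):=|E|-|E(G/C)|$, where $G/C$ is the simple graph obtained by contracting $C$. If no loops or parallel edges arise, as is the case on trees, then $\Phi(C)=|C|$.

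We write $[i]:=\{1,\dots,i\}$ and set $\max\emptyset:=-\infty$. As in [1], an arithmetic operation or comparison takes constant time.

## 3. A dynamic program for general trees

### 3.1. CONTRACTION and WEAK CONTRACTION on trees

**Theorem 1.** *Let $T$ be a tree with $n$ vertices and positive edge lengths, and let $\alpha\ge1$ and $\beta\ge0$. An optimal solution of CONTRACTION on $T$ can be computed in time $O(n^2)$, and an optimal solution of WEAK CONTRACTION in time $O(n^4)$.*

We treat both problems at once. Given an edge set $C$, call a pair of vertices $x,y$, possibly equal, *exempt* if we are solving WEAK CONTRACTION and $\operatorname{dist}_{\ell_C}(x,y)=0$. For CONTRACTION no pair is exempt. A set of edges of a subtree $A$ is *valid* if all non-exempt pairs in $A$ satisfy (1). The feasible solutions are the valid sets of $T$, except that WEAK CONTRACTION excludes $E(T)$.

Root $T$ at any vertex $r$ and put $D(x):=\operatorname{dist}_\ell(r,x)/\alpha$. The root of a subtree is its vertex nearest to $r$. For a subtree $A$ with root $v$, a set $C\subseteq E(A)$ and a vertex $x$ of $A$, let

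$$h(x):=D(x)-\operatorname{dist}_{\ell_C}(x,v).$$

The *signature* of $C$ is the triple $(s,z,w)$ with

$$s:=|C|,\qquad z:=\max\{h(x): x,v\text{ is exempt}\},\qquad w:=\max\{h(x): x,v\text{ is not exempt}\}.$$

If $A$ consists of $v$ alone, the empty set is valid and has signature

$$(0,-\infty,D(v))\ \text{ for CONTRACTION},\qquad (0,D(v),-\infty)\ \text{ for WEAK CONTRACTION}. \tag{2}$$

The following lemma is the recurrence for both problems.

**Lemma 3.1.** *Let $A$ and $A'$ be disjoint subtrees with roots $v$ and $v'$, where $v'$ is a child of $v$, and join them by the edge $e=\{v,v'\}$. Let $C\subseteq E(A)$ and $C'\subseteq E(A')$ have signatures $(s,z,w)$ and $(s',z',w')$. Put $t:=\beta+2D(v)$ and $y:=\max\{z',w'\}-\ell(e)$. In the joined tree, each of the two sets below has the stated signature, and it is valid if and only if $C$ and $C'$ are valid and the stated condition holds.*

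| | Set | Signature | Condition |
|---|---|---|---|
| (i) | $C\cup C'\cup\{e\}$ | $(s+s'+1,\ \max\{z,z'\},\ \max\{w,w'\})$ | $\max\{z+w',\ w+z',\ w+w'\}\le t$ |
| (ii) | $C\cup C'$ | $(s+s',\ z,\ \max\{w,y\})$ | $\max\{z,w\}+y\le t$ |

*Proof.* Nothing changes for the vertices of $A$. In case (i), moving the root from $v'$ to $v$ changes neither the value of $h$ at a vertex of $A'$ nor whether that vertex forms an exempt pair with the root. In case (ii), every value of $h$ on $A'$ drops by $\ell(e)$, and no vertex of $A'$ forms an exempt pair with $v$. This gives the signatures.

For validity, the only new pairs are $x\in V(A)$, $x'\in V(A')$. The path between them ascends to $v$ and then descends. With $h$ taken in the joined tree, the left-hand side of (1) therefore equals $h(x)+h(x')-2D(v)$, so (1) reads $h(x)+h(x')\le t$. The pair $x,x'$ is exempt exactly if both $x,v$ and $x',v$ are. Maximizing $h(x)+h(x')$ over the other pairs gives the conditions. ∎

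*Proof of Theorem 1.* Call $(s,z)$ the *key* of a set with signature $(s,z,w)$. A *table* for a subtree contains, for each key attained by a valid set, one valid set with this key and minimum $w$.

We start from the $n$ one-vertex subtrees, whose tables are given by (2), and insert the edges of $T$ from the bottom up. Each insertion joins two subtrees $A$ and $A'$ as in Lemma 3.1. For every pair of entries of their tables we try both (i) and (ii). Among the valid results, we keep one with minimum $w$ for each key.

This produces a table for the joined tree. Indeed, every valid set of that tree arises from valid sets $C$ and $C'$ by (i) or (ii). Replace $C$ and $C'$ by the table entries with the same keys. This does not increase $w$ or $w'$. By the formulas in the lemma, the result remains valid, its key is unchanged, and its third coordinate does not increase. Hence an optimal solution is an entry with largest $s$ in the table of $T$, where for WEAK CONTRACTION we require $s<n-1$.

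For the running time, let $A$ and $A'$ have $a$ and $a'$ vertices. In $A$ we have $0\le s<a$. For CONTRACTION, $z$ is always $-\infty$. For WEAK CONTRACTION, $z=D(x)$ for some vertex $x$ of $A$, since exempt pairs have $\ell_C$-distance zero. So the table of $A$ has at most $a^p$ entries, where $p=1$ for CONTRACTION and $p=2$ for WEAK CONTRACTION.

Each pair of entries takes constant time. To achieve this, we store a set as its signature, two pointers to its parts and one bit for $e$. We collect the results in a single array of size $O(n^2)$, indexed by $s$ and by the precomputed rank of $z$ among $-\infty$ and the values of $D$. After each join we clear only the cells used.

Thus a join takes time $O((aa')^p)$. Any two vertices are brought together by exactly one join, so $\sum aa'=\binom n2$, summed over all joins. Consequently $\sum(aa')^p\le\binom n2^p$, which gives both bounds. ∎

### 3.2. A faster join for WEAK CONTRACTION

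Theorem 1 already improves both bounds of [1]. We remark that its second bound drops to $O(n^3)$ if we skip pairs of entries that cannot help.

In case (ii), for each $s'$ only an entry minimizing $\max\{z',w'\}$ is needed. In case (i), the formulas are symmetric, so it suffices to explain how to treat pairs with $z'\le z$. Fix an entry $(s,z,w)$ and a size $s'$. The resulting key is then fixed, and the requirements on the partner are

$$z'\le\min\{z,\ t-w\}\qquad\text{and}\qquad w'\le t-\max\{z,w\}.$$

We therefore need only try a partner with least $w'$ among those meeting the first requirement.

Arrange the table of $A'$ with one row for each $s'$ and with columns sorted by $z'$, and compute the prefix minima of $w'$ in every row. This takes time $O(a'^2)$. For each of the at most $a^2$ entries of $A$, we can now find the last admissible column and try all $s'$ in time $O(a')$. Including the symmetric case, the join takes time $O(aa'(a+a'))=O(n\,aa')$, and the total is $O(n^3)$.

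## 4. Hardness for additive tolerance functions

In this section $\alpha=1$. Scaling $\beta$ and all lengths by a common positive factor preserves the feasible solutions. As in [1], it thus suffices to give reductions with a convenient value of $\beta$.

### 4.1. Hardness on cycles

**Theorem 2.** *For every fixed $\beta>0$, both CONTRACTION and WEAK CONTRACTION with $\varphi(x)=x-\beta$ are NP-hard on cycles.*

We reduce from SUBSET SUM, which asks whether some subfamily of given positive integers $a_1,\dots,a_k$ has a given sum $b$. This problem is NP-hard [5]. Append $k$ zeros and put $N:=2k$. Define $x_i:=(ka_i-b)/Q$ for $i\in[N]$, where $Q:=1+\sum_j|ka_j-b|$. After reordering we have

$$x_1\ge\dots\ge x_N\qquad\text{and}\qquad\sum_{i=1}^N|x_i|<1. \tag{3}$$

Write $x(I):=\sum_{i\in I}x_i$. The instance is a 'Yes'-instance exactly if $x(I)=0$ for some $k$-element set $I\subseteq[N]$.

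Arrange $2N+1$ vertex-disjoint paths, called *blocks*, in the cyclic order

$$e_1,\dots,e_N,\ Z,\ f_1,\dots,f_N.$$

Here $e_i$ is an edge of length $3+x_i$, $f_i$ is an edge of length $3-x_i$, and $Z$ consists of four edges of length 1. Form a cycle by linking consecutive blocks with *long* edges of length $6N+5$, and set $\beta:=3k+4$. A long edge is longer than $\beta$, and also longer than all blocks together. A *window* is a path formed by $N+1$ consecutive blocks and the $N$ long edges between them.

**Lemma 4.1.** *For either problem, a set $C$ is feasible if and only if it contains no long edge and $\ell(C\cap W)\le\beta$ for every window $W$.*

*Proof.* Suppose first that $C$ contains no long edge, so $(V,C)$ is disconnected. Of the two paths between two distinct vertices, one has at most $N$ long edges and the other at least $N+1$. The first is shorter under both $\ell$ and $\ell_C$. Hence the shortest paths are the subpaths of windows, and the distance between the ends of such a path $P$ drops by $\ell(C\cap P)$. The largest drop is attained by a whole window, whose ends remain at positive distance. This proves the equivalence for such sets $C$.

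A contraction cannot contain a long edge, by (1). Suppose that a weak contraction $C$ does. Take a minimal path $P$ containing a long edge of $C$ and an edge outside $C$. Its other edges belong to $C$ and are not long. So $P$ has at most $2\le N$ long edges and is a shortest path under $\ell$. The distance between its ends drops by more than $\beta$. It remains positive, because $(V,C)$ is disconnected and so a second edge outside $C$ lies off $P$. This is a contradiction. ∎

*Proof of Theorem 2.* At least five long edges survive in any feasible solution, so $\Phi(C)=|C|$. We show that a feasible set with at least $2k+4$ edges exists exactly for 'Yes'-instances. Listed by their blocks, the windows are

$$W_i=(e_{i+1},\dots,e_N,Z,f_1,\dots,f_i)\quad(0\le i\le N),$$
$$W_i'=(f_i,\dots,f_N,e_1,\dots,e_i)\quad(1\le i\le N).$$

Suppose that $|I|=k$ and $x(I)=0$. Let $C$ consist of the edges of $Z$ and all $e_i,f_i$ with $i\in I$, so $|C|=2k+4$. A non-increasing sequence with sum zero has non-negative prefix sums, and therefore

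$$\ell(C\cap W_i)=\beta-2x(I\cap[i])\le\beta.$$

The window $W_i'$ contains at most $k+1$ edges of $C$, and by (3) their total length is less than $3(k+1)+1=\beta$. Thus $C$ is feasible.

Conversely, let $C$ be feasible with $|C|\ge2k+4$. Put $I:=\{i:e_i\in C\}$, $J:=\{i:f_i\in C\}$ and $c:=|C\cap Z|$. By (3) and integrality, the constraint for $W_i$ implies

$$3\,|I\setminus[i]|+3\,|J\cap[i]|+c\le3k+4. \tag{4}$$

Apply this with $i=0$ and $i=N$. If $c\le1$, we get $|I|,|J|\le k+1$ and $|C|\le2k+3$, which is impossible. So $c\ge2$ and $|I|,|J|\le k$, which forces $c=4$ and $|I|=|J|=k$. The constraints for $W_0$ and $W_N$ now say that $x(I)\le0\le x(J)$.

Moreover, (4) becomes $|J\cap[i]|\le|I\cap[i]|$ for all $i$. So for every $j$, the $j$-th smallest element of $J$ is at least the $j$-th smallest element of $I$. By (3) we obtain $x(J)\le x(I)$, and hence $x(I)=0$. ∎

### 4.2. Inapproximability on general graphs

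**Theorem 3.** *For all fixed $\beta>0$ and $\varepsilon>0$, it is NP-hard to approximate CONTRACTION with $\varphi(x)=x-\beta$ within a factor of $n^{2-\varepsilon}$.*

*Proof.* Take $\beta=1$, and let $G=(V,E)$ be an instance of CLIQUE. Add a disjoint complete graph on new vertices $v'$, $v\in V$, and give all edges so far length 3. Then add a *rung* $\{v,v'\}$ of length 1 for every $v\in V$. Only rungs can be contracted. Let $C(U)$ be the set of rungs at $U\subseteq V$.

The two ends of a rung always satisfy (1). Vertices on different rungs remain at distance at least 3, so they satisfy (1) if their original distance is at most 4. This leaves only non-adjacent pairs $u,v\in V$. For these, the only path with fewer than two edges of length 3 is $(u,u',v',v)$. Their distance thus drops from 5 to $5-|U\cap\{u,v\}|$. Hence $C(U)$ is feasible exactly if $U$ is a clique.

For a clique $U$ of size $q$, any two contracted rungs create one pair of parallel edges, so $\Phi(C(U))=q+\binom q2=q(q+1)/2$. Let $\omega$ be the clique number of $G$ and $n=2|V|$. An $n^{2-\varepsilon}$-approximation yields a clique of size $q$ with $\omega^2\le2n^{2-\varepsilon}q^2$, that is, $\omega/q=O(|V|^{1-\varepsilon/2})$. The theorem follows, as approximating CLIQUE within $|V|^{1-\delta}$ is NP-hard for every $\delta>0$ [10]. ∎

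## 5. Hardness for a multiplicative tolerance function

**Theorem 4.** *For every fixed integer $g\ge2$, WEAK CONTRACTION with $\varphi(x)=x/2$ is NP-hard on planar graphs with unit lengths and girth at least $3g$.*

A matching is *induced* if no edge of the graph joins two of its edges.

**Lemma 5.1.** *In a connected graph with unit lengths, girth at least 6 and minimum degree at least 2, the weak $(2,0)$-contractions are exactly the induced matchings.*

*Proof.* Let $C$ be an induced matching, so $(V,C)$ is disconnected. Consider a path of positive $\ell_C$-length with $c$ edges in $C$. It has at least $\max\{1,2(c-1)\}\ge c$ other edges, so it keeps at least half of its length. Thus $C$ is feasible.

Conversely, let $C$ be feasible. By the girth assumption, every path with three edges is a shortest path. So if such a path joins different components of $(V,C)$, it has at most one edge in $C$.

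Let $K$ be a component of $(V,C)$ containing an edge. Some vertex $v$ of $K$ has a neighbour outside $K$. Then no two-edge path in $K$ starts at $v$, so $K$ is a star centred at $v$. Any other vertex of $K$ has a second neighbour in the graph, which lies outside $K$ since there are no triangles. So $K$ is a star centred at that vertex too, and $K$ is a single edge. Hence $C$ is a matching, and the statement about three-edge paths shows that it is induced. ∎

*Proof of Theorem 4.* INDEPENDENT SET is NP-hard on connected planar graphs [3], and subdividing an edge twice increases the independence number by exactly one [8]. We may therefore start from a connected planar graph $G$ with $N\ge2$ vertices and girth at least $3g$. Let $k$ be its independence number.

For every vertex $v$ of $G$, add a new cycle $(v_0,v_1,\dots,v_{3g+1})$ and the edge $\{v,v_0\}$. The resulting graph is connected and planar, with girth at least $3g$ and minimum degree at least 2. By Lemma 5.1 its feasible solutions are its induced matchings, and by the girth bound they satisfy $\Phi(C)=|C|$.

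An induced matching has at most $\lfloor(3g+2)/3\rfloor=g$ edges on each new cycle. Choosing one end in $G$ from each of its other edges gives an independent set. So it has at most $gN+k$ edges. This bound is attained by the edges $\{v_{3j-1},v_{3j}\}$ for all $v$ and $j\in[g]$, together with the edges $\{v,v_0\}$ for $v$ in a maximum independent set. The optimal value is thus $gN+k$, which determines $k$. ∎
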